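# Isotropization of the Reduced Kasner Cosmology in Brans–Dicke Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bianchi type I cosmologies induced on a hypersurface of a vacuum Brans–Dicke (BD) bulk in arbitrary dimensions, without assuming separation of variables or a diagonal metric. If the bulk is an isotropic Kasner solution far out along the extra dimension, we prove that the reduced cosmology isotropizes, however large its initial anisotropy. We obtain the optimal rate, the limiting spatial metric and the final exponents, which obey a deformed Kasner relation. For diagonal metrics with generalized Kasner solutions at the two ends of the extra dimension, we give a necessary and sufficient condition for isotropization.

## 1 Brans–Dicke Theory with a Noncompact Extra Dimension and its Reduction

In the induced-matter theory [1], matter on a hypersurface arises from an empty bulk with one large extra dimension. Taking BD theory in the bulk gives the modified BD theory (MBDT), developed in four [2] and in arbitrary dimensions [3]. We first recall the parts of it that we need.

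With $\chi=\ln\phi$, the vacuum BD equations in $N+1$ dimensions are

$$R_{ab}=(\omega+1)\nabla_a\chi\nabla_b\chi+\nabla_a\nabla_b\chi,\qquad \nabla^2\phi=0 .\tag{1}$$

We take $N\ge3$, put $n=N-1$, and write the metric as $\hat g_{\mu\nu}dx^\mu dx^\nu+\psi^2dl^2$. Two facts hold on each hypersurface $\Sigma_l$ of constant $l$ [3].

1. The induced metric satisfies
$$G_{\mu\nu}=\frac{8\pi}{\phi}T_{\mu\nu}+\omega\Big[\mathcal D_\mu\chi\mathcal D_\nu\chi-\tfrac12\hat g_{\mu\nu}(\mathcal D\chi)^2\Big]+\frac{\mathcal D_\mu\mathcal D_\nu\phi-\hat g_{\mu\nu}\mathcal D^2\phi}{\phi}-\hat g_{\mu\nu}\frac{V}{2\phi}.\tag{2}$$
2. The bulk fixes the induced potential $V$ up to an additive constant, and the induced energy-momentum tensor $T_{\mu\nu}$ is conserved.

For $N=4$, Rasouli, Farhoudi and Sepangi [4] and Rasouli [5] studied the separable solutions

$$dS^2=-dt^2+\sum_{i=1}^n a_i^2dx_i^2+\psi^2d\ell^2,\qquad \phi\propto t^{p_0}\ell^{s_0},\quad a_i\propto t^{p_i}\ell^{s_i},\quad \psi=t^{p_N}\ell^{s_N}.\tag{3}$$

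Their generalized Kasner relations include

$$\sum_{a=0}^Np_a=1,\qquad (\omega+1)p_0^2+\sum_{a=1}^Np_a^2=1,\qquad \sum_{a=0}^ns_a=1+s_N.\tag{4}$$

They found that the induced matter is in general not a perfect fluid and that the reduced cosmology does not isotropize. Other anisotropic exact solutions are treated in [6, 7].

Isotropization through an extra dimension has been seen in examples. Particular diagonal soliton families approach a Friedmann regime [8] (see also [9]), and a thick brane with bulk matter can lose its anisotropy to the bulk [10].

General results on the underlying wave map equation concern other settings. Ringström [11] treats periodic $l$, where waves cannot escape, and Berger, Chruściel and Moncrief [12] treat cylindrical symmetry. On the line, Muñoz and Trespalacios [13] prove small-data existence for nearly constant orbit area, and local energy decay without a rate. They announce further work on Kasner perturbations, which I have not seen. I know of no earlier determination of the late-time state for large non-diagonal data in the setting below, even for constant $\phi$.

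## 2 Non-separable Bulk Solutions and their Reduced Cosmology

Consider the metric

$$dS^2=e^{2\nu}(-d\tau^2+dl^2)+a^2g_{ij}dx^idx^j,\qquad \det g=1,\qquad \phi a^n=\tau,\tag{5}$$

where all fields depend on $(\tau,l)$ and $l\in\mathbb R$. The last condition is a choice of coordinates, since (1) makes $\phi a^n$ a solution of the two-dimensional wave equation.

The matrix $g$ lies in the space $\mathcal M$ of positive unimodular matrices, with metric $|dg|^2=\frac14\operatorname{tr}(g^{-1}dg)^2$. This is a simply connected symmetric space of nonpositive curvature. Denote its distance by $d$ and its connection by $D$, so that $D_\tau g_\tau=g\,\partial_\tau(g^{-1}g_\tau)$.

Put $\partial_\pm=\partial_\tau\pm\partial_l$ and $\mathcal L=\partial_+\partial_-+\tau^{-1}\partial_\tau$. The scalar equation and the $ij$ components of (1) give

$$\mathcal L\chi=0,\qquad D_\tau g_\tau-D_lg_l+\tau^{-1}g_\tau=0 .\tag{6}$$

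The $\pm\pm$ components give

$$2\partial_\pm\nu=\tau\Big[(\omega+1)(\partial_\pm\chi)^2+\tfrac1n(\tau^{-1}-\partial_\pm\chi)^2+|\partial_\pm g|^2\Big]-\tau^{-1}.\tag{7}$$

Eqs. (6) imply both the integrability of (7) and the remaining component of (1). The data for (6) are therefore free.

Each $\Sigma_l$ is a Bianchi type I universe with $\psi=e^\nu$ and cosmic time $dt=e^\nu d\tau$. Its Hubble parameter is $H=\dot a/a$, its shear is $\sigma=\frac12g^{-1}\dot g$, and $q$ is its deceleration parameter. Let $\rho$ and $P$ be the induced density and mean pressure, and let $\Pi$ be the trace-free part of $(8\pi/\phi)T^i{}_j$. We write $|\sigma|^2=\operatorname{tr}\sigma^2$, and likewise for $\Pi$.

**Theorem 1.** *Let $\omega\in\mathbb R$. Take smooth data for (6) at $\tau=1$, of any size, such that for $\pm l\ge l_0+1$*

$$g=g^\pm,\qquad g_\tau=0,\qquad \phi=\phi^\pm,\qquad \phi_\tau=k\phi^\pm,$$

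*with constants $g^\pm\in\mathcal M$, $\phi^\pm>0$ and $k<1$. Define*

$$m=\frac1{\pi^2}\Big[d(g^-,g^+)^2+\Big(\omega+\frac N{N-1}\Big)\ln^2\frac{\phi^+}{\phi^-}\Big],\qquad 2\lambda=(\omega+1)k^2+\frac{(1-k)^2}n-1+m .$$

*The solution exists for all $\tau\ge1$, and the following hold on every $\Sigma_l$ as $\tau\to\infty$.*

*(a) With $g^\sharp$ the midpoint of the geodesic from $g^-$ to $g^+$,*

$$d(g,g^\sharp),\quad \frac{|\sigma|}H,\quad \frac{|\Pi|}{H^2}\ =\ O\Big(\frac{\ln\tau}\tau\Big).\tag{8}$$

*The rate is optimal for the first two quantities.*

*(b) If $\lambda>-1$, then $t\to\infty$, and $\phi,a,\psi$ are asymptotic to constant multiples of $t^{p_0},t^p,t^{p_N}$, where*

$$p_0=\frac k{1+\lambda},\qquad p=\frac{1-k}{n(1+\lambda)},\qquad p_N=\frac\lambda{1+\lambda}.$$

*These exponents obey*

$$p_0+np+p_N=1,\qquad (\omega+1)p_0^2+np^2+p_N^2=1-m(1-p_N)^2,\tag{9}$$

*and $q\to1/p-1$. If $\omega\ge-N/(N-1)$, then $\lambda>-1$ holds automatically and the limit of $q$ is positive.*

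*(c) Suppose also that $p_0<2$ and $C_*:=(n-1)p+p_0(1+p)-(\omega+1)p_0^2\neq0$. For a suitable additive constant in $V$, we have $\rho\to0$, the anisotropic stress is $o(\rho)$, and*

$$P/\rho\to w=\frac{1+p_N}{1-p_0-p_N}.$$

The hypothesis says that the bulk has vanishing shear at each end of the extra dimension. A mismatch between the ends is recorded permanently in $m$. For example, $N=4$ and constant $\phi$ give $w=\frac13+d(g^-,g^+)^2/\pi^2$.

We next allow anisotropic ends, including the solutions (3). For $p_N<1$ and $s_N\ne-1$, set

$$\eta_1=\frac{t^{1-p_N}}{1-p_N},\qquad \eta_2=\frac{\ell^{1+s_N}}{|1+s_N|}.$$

By (4), $\tau=C\eta_1\eta_2$ for a constant $C$, and we can take $\pm(l-l^\pm)=C(\eta_1^2+\eta_2^2)/2$. In the region $\eta_2>\eta_1$, the solution (3) then has the form (5), with

$$\ln a_i=c_i+k_i\ln\tau+b_i\operatorname{arccosh}\frac{|l-l^\pm|}\tau,\qquad k_i=\frac12\Big(\frac{p_i}{1-p_N}+\frac{s_i}{1+s_N}\Big),\tag{10}$$

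for constants $b_i,c_i$. A Kasner solution independent of the extra coordinate has the same form, with $b_i=0$ and $k_i=p_i/(1-p_N)$.

**Theorem 2.** *Let $g$ be diagonal and $a_i^2=a^2g_{ii}$. Suppose that a smooth solution has the form (10) for $\pm l\ge\tau+l_0$, with constants $c_i^\pm,k_i^\pm,b_i^\pm$. Then on every $\Sigma_l$*

$$\tau\partial_\tau\ln a_i=\tfrac12(k_i^++k_i^-)+O(\tau^{-1}\ln\tau).$$

*In particular, if $\sum_i(k_i^++k_i^-)\ne0$, then $|\sigma|/H\to0$ if and only if $k_i^++k_i^-$ is independent of $i$.*

## 3 Late-time Behaviour of the Bulk Fields

The main step is the following statement.

**Proposition 3.** *Let $g$ solve the second equation of (6), with target $\mathcal M$ or $\mathbb R$ and with data as in Theorem 1. Let $\gamma:[-\frac\pi2,\frac\pi2]\to\mathcal M$ be the geodesic from $g^-$ to $g^+$, with speed $\kappa=d(g^-,g^+)/\pi$. Then $g$ exists for all $\tau\ge1$, and at fixed $l$*

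$$d(g,\gamma(0))+\tau|g_\tau|+\tau^2|D_\tau g_\tau|+\big|\tau^2|g_l|^2-\kappa^2\big|=O(\tau^{-1}\ln\tau).$$

We may take $l_0$ to be a positive integer. By finite propagation speed, $g=g^\pm$ outside

$$\Omega=\{\tau\ge1,\ |l|\le\tau+l_0\}.$$

With $\langle x\rangle=(1+x^2)^{1/2}$, put $u=\langle\tau-l\rangle$, $v=\langle\tau+l\rangle$ and $z=\langle\tau-|l|\rangle$. Constants in $\lesssim$ and $\asymp$ depend on the data. All estimates are made on $\Omega$, and they are trivial where $\tau$ is bounded. Each has a mirror image under $l\to-l$.

### 3.1 Pointwise bounds

Let $A=\partial_+g$ and $B=\partial_-g$. Eq. (6) is equivalent to

$$D_-(\sqrt\tau A)=-\frac B{2\sqrt\tau},\qquad D_+(\sqrt\tau B)=-\frac A{2\sqrt\tau}.$$

We integrate along characteristics, as in [14], and compare with functions modelled on the complex-pole solitons of [15]:

$$\mathcal A=\tau^{-1}\operatorname{Re}\zeta^{1/2},\qquad \mathcal B=\tau^{-1}\operatorname{Re}\zeta^{-1/2},\qquad \zeta=\frac{\tau-l+i}{\tau+l-i}.$$

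Both are positive, because $\operatorname{Im}\zeta>0$. Direct differentiation gives

$$\partial_-(\sqrt\tau\mathcal A)=\frac{\mathcal B}{2\sqrt\tau},\qquad \partial_+(\sqrt\tau\mathcal B)=\frac{\mathcal A}{2\sqrt\tau}.$$

Choose $C$ so that $|A|<C\mathcal A$ and $|B|<C\mathcal B$ at $\tau=1$. Along its characteristic, $\sqrt\tau|A|$ grows by at most $\int|B|\,d\tau/(2\sqrt\tau)$, and likewise with $A$ and $B$ exchanged. Hence there is no first time at which either inequality fails. Since $|\zeta|=u/v$,

$$|\partial_+g|\lesssim\tau^{-1}(u/v)^{1/2},\qquad |\partial_-g|\lesssim\tau^{-1}(v/u)^{1/2}.\tag{11}$$

These bounds give global existence, by the usual continuation criterion for semilinear wave equations. They also give $|g_l|\lesssim(\tau z)^{-1/2}$. Integrating in $l$,

$$d(g,g^\pm)\lesssim(z/\tau)^{1/2}\qquad(\pm l\ge0).\tag{12}$$

### 3.2 Convergence to a self-similar solution

Define

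$$\theta(\tau,l)=\tfrac12\int_0^\pi\operatorname{sgn}(l+\tau\cos\alpha)\,d\alpha .$$

This equals $\arcsin(l/\tau)$ for $|l|<\tau$ and $\pm\pi/2$ for $\pm l\ge\tau$. It solves $\mathcal L\theta=0$ by Poisson's formula. We show that $r=d(g,g^*)$ decays, where $g^*=\gamma(\theta)$.

Put $\tau=e^s\cosh y$, $l=e^s\sinh y$ and $c=\cosh y$. The region $\tau-|l|\ge1$ becomes $|y|\le s$, and there

$$D_sg_s+g_s=c^{-1}D_y(c\,g_y),\qquad \partial_sg^*=0,\qquad D_y(c\,g^*_y)=0.$$

By (11) and (12), each of $|g_s|,|g_y|,|g_y^*|,r$ is $O(1/c)$. Below, all integrals are over $|y|\le s$. Every boundary term is $c$ times a product of two such quantities, and so is $O(e^{-s})$.

Following the convexity argument for harmonic maps [16], let $\Gamma(\alpha)$, $0\le\alpha\le1$, be the geodesic from $g^*$ to $g$. Put $\xi=\partial_\alpha\Gamma$, so that $|\xi|=r$, and define

$$E(\alpha)=\tfrac12\int c|\Gamma_y|^2,\qquad K=\tfrac12\int c|g_s|^2,\qquad I=\tfrac12\int c\,r^2,\qquad J=\int c\,\langle\xi|_{\alpha=1},g_s\rangle .$$

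Nonpositive curvature gives $E''\ge\int c|D_y\xi|^2\ge\int c\,r_y^2$. Integration by parts gives $E'(0)=O(e^{-s})$. Expanding $\int c\,(r_y+\frac12r\tanh y)^2\ge0$ gives $\int c\,r_y^2\ge\frac12I-O(e^{-s})$. Thus, for a large constant $C_1$, the function $U=E(1)-E(0)+C_1e^{-s}$ satisfies

$$U\ge\tfrac12\int c\,r_y^2,\qquad U\ge\tfrac14I,\qquad E'(1)\ge U-C_1e^{-s}.$$

By (12), $g$ stays in a compact set. Let $\Lambda\ge1$ bound the Hessian of $\frac12d(\cdot,g^*)^2$ on that set. Up to errors $O(e^{-s})$, the field equation gives

$$\frac{d}{ds}(K+U)=-2K,\qquad \frac{dI}{ds}=J,\qquad \frac{dJ}{ds}\le2\Lambda K-J-E'(1).$$

Set $\varepsilon=1/(2\Lambda)$ and $\mathcal F=K+U+\varepsilon(I+J)$. Since $|J|\le K+I$, we have $\frac12K+U\le\mathcal F\le5(K+U)$. Therefore

$$\frac{d\mathcal F}{ds}\le-K-\varepsilon U+O(e^{-s})\le-\frac\varepsilon5\mathcal F+O(e^{-s}).$$

Hence $\int c\,r_y^2\lesssim e^{-\varepsilon s/5}$. Integrate $r_y$ from the boundary, using the Cauchy–Schwarz inequality and $\int c^{-1}\le\pi$. With $\delta=\varepsilon/10$, this gives

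$$r\lesssim e^{-\delta s}\lesssim z^{-\delta}\qquad(\tau-|l|\ge1).\tag{13}$$

### 3.3 The equation for the remainder

Let $\Theta$ be $\theta$ averaged in $l$ against a smooth nonnegative unit bump supported in $[-1,1]$. It is a smooth solution of $\mathcal L\Theta=0$, and it obeys (11). For $|l|<\tau$,

$$\partial_\pm\theta=\pm\tau^{-1}\Big(\frac{\tau\mp l}{\tau\pm l}\Big)^{1/2}.$$

It follows that, on $\Omega$,

$$\partial_+\Theta\,\partial_-\Theta=-\tau^{-2}\big(1+O(1/z)\big),\qquad |\Theta-\theta|\lesssim1/z.$$

The curvature of $\mathcal M$ is parallel. We can therefore choose a parallel orthonormal frame $e_j$ along $\gamma$ with $R(e_j,\gamma')\gamma'=-\mu_j^2e_j$, where the $\mu_j$ are real constants. Write

$$g=\Phi(\Theta,X):=\exp_{\gamma(\Theta)}(X^je_j).$$

The function $X$ is smooth and supported in $\Omega$. It obeys (11), and $|X|\lesssim(z/\tau)^{1/2}$ by (12).

The second fundamental form $\nabla d\Phi$ vanishes at $X=0$. Commuting derivatives shows that its $\Theta\Theta$ component is $-\sum_j\mu_j^2X^je_j+O(|X|^2)$. The chain rule then turns (6) into

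$$\mathcal LX=\mathcal N:=\mathsf b_0\,\partial_+\Theta\,\partial_-\Theta+\mathsf b_1(\partial_+\Theta\,\partial_-X+\partial_-\Theta\,\partial_+X)+\mathsf b_2(\partial_+X,\partial_-X).\tag{14}$$

Here the $\mathsf b_i$ are smooth in $(\Theta,X)$ and vanish at $X=0$, and $\mathsf b_0^j=\mu_j^2X^j+O(|X|^2)$. For $Y=\sqrt\tau X$ we obtain

$$\partial_+\partial_-Y^j+\frac{\frac14+\mu_j^2}{\tau^2}Y^j=F^j,\qquad |F|\lesssim\tau^{-2}|Y|\,\mathcal E,\tag{15}$$

where

$$\mathcal E=z^{-1}+|X|+\tau(v/u)^{1/2}|\partial_+X|+\tau(u/v)^{1/2}|\partial_-X|\lesssim1 .$$

In particular, $|\partial_+\partial_-Y|\lesssim\tau^{-2}|Y|$.

Suppose that $|Y|\lesssim h(z)$, where $h=z^\beta$ with $-\frac12<\beta\le\frac12$, or $h=z^{-1/2}\ln(1+z)$. In the region $l\ge-\tau/2$, where $v\asymp\tau$ and $u\asymp z$, we claim that

$$|\partial_+Y|\lesssim\tau^{-2}zh,\qquad |\partial_-Y|\lesssim h/z.\tag{16}$$

For the first bound, integrate along $\tau+l=\text{const}$ from the right edge of $\Omega$. On this segment $\tau$ changes by a bounded factor, and $\int h\,d\tau\lesssim zh$.

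For $|l|\le\tau/2$, the second bound is the mirror image of the first. For larger $l$, integrate along $\tau-l=\text{const}$, starting from $l=0$ or from $\tau=1$. On this segment $z$ is constant and $\int\tau^{-2}d\tau\lesssim1/z$. This proves (16).

In the same region, (16) gives

$$|\partial_+X|\lesssim\tau^{-3/2}h,\qquad |\partial_-X|\lesssim\tau^{-1/2}h/z.\tag{17}$$

Together with its mirror image, (17) yields $\mathcal E\lesssim z^{-1}+z^{-1/2}h$ on $\Omega$.

So far we may take $h=z^{1/2}$. To improve this, let $l\ge0$ and $\tau-l\ge2$.

- If $\tau\le z^{1+\delta}$, then (13) gives $|Y|\lesssim\tau^{1/2}z^{-\delta}\le z^{(1-\delta)/2}$.
- If $\tau>z^{1+\delta}$, integrate $|\partial_+Y|\lesssim\tau^{-2}z^{3/2}$ along $\tau-l=\text{const}$ from the time $z^{1+\delta}$. This adds only $O(z^{1/2-\delta})$.

The case of bounded $z$ is immediate. Hence, throughout $\Omega$,

$$|Y|\lesssim z^{(1-\delta)/2},\qquad \mathcal E\lesssim z^{-\delta/2}.\tag{18}$$

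### 3.4 The optimal rate

The retarded Green function of the operator in (15) is

$$\mathcal G_\mu=\tfrac12P_{-1/2+i\mu}(Z),\qquad Z=\frac{\tau^2+\tau'^2-(l-l')^2}{2\tau\tau'},\qquad |l-l'|\le\tau-\tau'.\tag{19}$$

Indeed, $\tau^2\partial_+\partial_-f(Z)=((Z^2-1)f')'$, and the Legendre function equals $1$ on the light cone $Z=1$. Laplace's integral

$$P_\varsigma(Z)=\frac1\pi\int_0^\pi\big(Z+\sqrt{Z^2-1}\cos\alpha\big)^\varsigma d\alpha$$

shows that $|\mathcal G_\mu|\le\mathcal G_0$.

Suppose that $|Y|\lesssim z^\beta$, and put $\beta'=\beta-\delta/2$. Multiply $Y$ by a function of $\tau$ that vanishes for $\tau\le2$ and equals $1$ for $\tau\ge3$. By (15) and (18), the product is a retarded solution whose source is $O(\tau^{-2}z^{\beta'})$ and is supported in $\Omega\cap\{\tau\ge2\}$.

For integers $j$ with $|j|\le l_0+1$, let $Z_j=(\tau^2-(l-j)^2)/\tau$. The sets $\{Z_j\ge1\}$ cover the support of the source, and $Z_j\asymp z$ on each of them. Moreover,

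$$\tau^2\partial_+\partial_-f(Z_j)=(Z_j^2f')'.$$

So for $\mu=0$, the retarded solution with source $\tau^{-2}Z_j^{\beta'}\mathbf 1_{\{Z_j\ge1\}}$ is

$$f(Z_j)=\mathbf 1_{\{Z_j\ge1\}}\,Z_j^{-1/2}\int_1^{Z_j}\ln(Z_j/x)\,x^{\beta'-1/2}\,dx .$$

Since $|\mathcal G_\mu|\le\mathcal G_0$, we conclude that $|Y|\lesssim\sum_jf(Z_j)$ for $\tau\ge3$. This sum is $O(z^{\beta'})$ if $\beta'>-\frac12$, and $O(z^{-1/2}\ln(1+z))$ if $\beta'<-\frac12$.

Start from (18), decreasing $\delta$ if necessary so that $\beta'=-\frac12$ never occurs. After finitely many steps,

$$|Y|\lesssim h(z),\qquad h=z^{-1/2}\ln(1+z).\tag{20}$$

At fixed $l$ we have $z\asymp\tau$. Then (17) and (20) give $X=O(\tau^{-1}\ln\tau)$ and $\partial_\pm X=O(\tau^{-2}\ln\tau)$.

### 3.5 Second derivatives

Work again in $l\ge-\tau/2$, with $h$ as in (20). The formula for $\partial_+\theta$, the equations $\mathcal L\Theta=0$ and (14), and the bounds (11) and (17) give

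$$|\partial_+^2\Theta|\lesssim\tau^{-5/2}z^{1/2},\qquad |\partial_+\partial_-\Theta|+|\partial_+\partial_-X|\lesssim\tau^{-3/2}z^{-1/2},$$

$$|\mathsf b_i|\lesssim\tau^{-1/2}h,\qquad |\partial_+\mathsf b_i|\lesssim\tau^{-3/2}h,\qquad \partial_+^2X=\tau^{-1/2}\partial_+^2Y+O(\tau^{-5/2}h).$$

Apply $\partial_+$ to $\partial_+\partial_-Y=-Y/(4\tau^2)+\sqrt\tau\,\mathcal N$ and insert these bounds. The result is

$$|\partial_-\partial_+^2Y|\lesssim\tau^{-3}h+\tau^{-1}z^{-1/2}h\,|\partial_+^2Y| .$$

Along $\tau+l=\text{const}$, the coefficient of the last term has integral $O(\tau^{-1}\ln^2\tau)$. Gronwall's inequality therefore gives $|\partial_+^2Y|\lesssim\tau^{-3}zh$.

Thus $\partial_+^2X=O(\tau^{-3}\ln\tau)$ at fixed $l$. The same bound holds for $\partial_-^2X$ by symmetry, and for $\partial_+\partial_-X$ by (14). Also, at fixed $l$,

$$\partial_\tau^j\Theta=O(\tau^{-1-j})\quad(j=0,1,2),\qquad \Theta_l=\tau^{-1}+O(\tau^{-3}).$$

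Proposition 3 now follows from $g=\Phi(\Theta,X)$ and the chain rule. ∎

## 4 Cosmological Quantities on the Hypersurface

**Proof of Theorem 1.** Apply Proposition 3 to $g$ and, with target $\mathbb R$, to $\chi-k\ln\tau$. The latter converges at fixed $l$. Up to errors $O(\tau^{-1}\ln\tau)$,

$$\tau\chi_\tau=k,\qquad \tau^2\chi_{\tau\tau}=-k,\qquad \tau^2\chi_l^2=\pi^{-2}\ln^2(\phi^+/\phi^-),\qquad \tau^2|g_l|^2=\kappa^2 .$$

Averaging the two equations (7), and using $a^n=\tau/\phi$, we find

$$\tau\nu_\tau=\lambda+O(\tau^{-1}\ln\tau),\qquad \tau e^\nu H=\frac{1-k}n+O(\tau^{-1}\ln\tau).\tag{21}$$

The shear is $\sigma=\frac12e^{-\nu}g^{-1}g_\tau$. The trace-free spatial part of (2) is

$$\Pi=\dot\sigma+(nH+\dot\chi)\sigma=\tfrac12e^{-2\nu}g^{-1}\big[D_\tau g_\tau+(\tau^{-1}-\nu_\tau)g_\tau\big].$$

Proposition 3 and (21) now give (8).

To see that the rate is optimal, take $g=\mathbb 1$ and $g_\tau=2f_1(l)\operatorname{diag}(1,-1,0,\dots,0)$ at $\tau=1$. Here $f_1$ has compact support and $\int f_1\ne0$. Then $g=\operatorname{diag}(e^{2f},e^{-2f},1,\dots,1)$, with

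$$f=\tau^{-1/2}\int\mathcal G_0(\tau,l;1,l')f_1(l')\,dl'.$$

The classical expansion

$$P_{-1/2}(Z)=\frac{\sqrt2}\pi Z^{-1/2}\ln(8Z)+O(Z^{-3/2}\ln Z)\tag{22}$$

may be differentiated. It gives $f\sim-\tau f_\tau\sim(\pi\tau)^{-1}\ln\tau\int f_1$. This completes (a).

By (21), $\nu-\lambda\ln\tau$ converges. If $\lambda>-1$, then $t\sim\tau e^\nu/(1+\lambda)$, and the three power laws follow. So do the limits

$$tH\to p,\qquad t^2\dot H\to-p,\qquad t\dot\chi\to p_0,\qquad t^2\ddot\chi\to-p_0 .$$

In particular, $q=-1-\dot H/H^2\to1/p-1$. Since $1-p_N=1/(1+\lambda)$, the relations (9) follow from the definition of $\lambda$.

If $\omega\ge-N/(N-1)$, then $m\ge0$ and $2n(1+\lambda)\ge n+1-2k>0$. Hence $\lambda>-1$ and $1/p-1\ge(n-1)/(2-2k)>0$. This proves (b).

Finally, (2) gives

$$\frac{8\pi}\phi(\rho+P)=-(n-1)\dot H-|\sigma|^2-(\omega+1)\dot\chi^2-\ddot\chi+H\dot\chi=\frac{C_*+o(1)}{t^2}.$$

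The conservation law reads

$$\dot\rho=-nH(\rho+P)-\frac\phi{8\pi}\operatorname{tr}(\sigma\Pi),$$

and its last term is negligible by (8). For $p_0<2$, $\dot\rho$ is integrable, and we choose the constant in $V$ so that $\rho\to0$. Integrating from infinity gives

$$\rho\sim\frac{np}{2-p_0}(\rho+P).$$

With (8) and (9), this proves (c). ∎

**Proof of Theorem 2.** Each $f=\ln a_i$ solves $\mathcal Lf=0$. We drop the index $i$. Besides $1$, $\ln\tau$ and $\theta$, we use two further continuous weak solutions:

$$M(\tau,l)=\mathbf 1_{\{l>\tau\}}\operatorname{arccosh}\frac l\tau,\qquad L(\tau,l)=\frac1\pi\int_0^\pi\operatorname{sgn}(l+\tau\cos\alpha)\ln(4\tau\sin^2\alpha)\,d\alpha .$$

The first solves the equation away from $l=\tau$, and $\partial_+M$ is continuous across that line. The second is Poisson's logarithmic solution. It equals $\pm\ln\tau$ for $\pm l\ge\tau$. For $|l|<\tau$, it is $\frac2\pi\theta\ln\tau$ plus a smooth odd function of $l/\tau$.

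Subtract from $f$ the solution

$$\frac{c^++c^-}2+\frac{c^+-c^-}\pi\theta+\frac{k^++k^-}2\ln\tau+\frac{k^+-k^-}2L+b^+M(\tau,l-l^+)+b^-M(\tau,l^--l).$$

At fixed $l$, applying $\tau\partial_\tau$ to this expression gives $\frac12(k^++k^-)+O(\tau^{-1}\ln\tau)$.

The difference has integrable, compactly supported Cauchy data at $\tau=1$. For large $\tau$, their support lies strictly inside the past light cone of $(\tau,l)$. Riemann's formula then expresses the difference as $\tau^{-1/2}$ times integrals of the data against $\mathcal G_0$ and $\partial_{\tau'}\mathcal G_0$. By (22), both the difference and its $\tau\partial_\tau$ derivative are $O(\tau^{-1}\ln\tau)$.

The criterion follows from $|\sigma|^2/H^2=\sum_i(H_i/H-1)^2$, where $H_i=e^{-\nu}\partial_\tau\ln a_i$. ∎

These results locate the source of the persistent anisotropy found in [4, 5]. The solutions (3) are, in general, anisotropic all the way to the end of the extra dimension, and by Theorem 2 only the ends matter at late times. Note that our hypersurfaces are orthogonal to the level sets of $\phi a^n$. They coincide with the hypersurfaces $\ell=\text{const}$ of (3) when the fields do not depend on the extra coordinate.

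The early history, by contrast, is unrestricted. Choose data that agree on $|l|\le T$, with $T>1$, with any $l$-independent Kasner solution of the form (10), and that have the ends required in Theorem 1. By finite propagation speed, $\Sigma_0$ carries exactly that Kasner cosmology from the big bang until $\tau=T+1$. It then isotropizes at the rate (8), without a cosmological constant or bulk matter.

Two cases are not covered here: non-diagonal metrics with anisotropic ends, and perturbations that depend on the coordinates $x^i$.
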